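\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cc}{{\bf C}}
\newcommand{\pp}{{\bf P}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\oo}{{\cal O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\mult}{{\rm mult}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\setcounter{section}{-1}
\title{Seshadri constants and fibrations of surfaces:\\ a proof without families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Nakamaye \cite{N}, by which two
numbers measured at a very general point of a surface decide whether the
surface maps onto a curve. Throughout, $X$ is a smooth connected complex
projective surface, and curves on $X$ are reduced and irreducible. The two
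numbers are the following.

\begin{definition}
For a point $\eta\in X$ and an ample $\qq$--divisor $A$, put
$$
\epsilon(\eta,A)=\inf_{C\ni\eta}\frac{A\cdot C}{\mult_\eta(C)},
\qquad
m(A)=\sup_{F\equiv A}\mult_\eta(F).
$$
Here $C$ ranges over the curves through $\eta$, and $F$ over the effective
$\qq$--divisors numerically equivalent to $A$.
\label{def}
\end{definition}

\noindent
The first is the Seshadri constant of $A$. We always take $\eta$ very general,
that is, outside a countable union of curves. A suitable union, independent of
$A$, is written down in \S1.

If $X$ maps onto a curve, then adding fibres to $A$ makes $m(A)$ as large as we
please. It does not change the degree of $A$ on a fibre, so $\epsilon(\eta,A)$
stays bounded. Nakamaye's theorem says that without such a map, $m(A)$ is at
most twice $\epsilon(\eta,A)$. In his notation, $S(X)$ is the set of ample
rational numerical classes $A$ with $\epsilon(\eta,A)\leq 1$, and
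$$
m(X)=\sup_{A\in S(X)}m(A).
$$

\begin{theorem}[\cite{N}, Theorem 2]
There is a surjective morphism from $X$ to a curve if and only if $m(X)>2$, and
in that case $m(X)=\infty$.
\label{main}
\end{theorem}

\noindent
We deduce this in a few lines from two properties of curves through $\eta$,
which we then prove together from first principles.

\begin{proposition}
Let $\eta\in X$ be very general. For every curve $C$ with
$m=\mult_\eta(C)\geq1$:
\begin{itemize}
\item[{\rm (a)}] $C^2\geq m(m-1)$;
\item[{\rm (b)}] some rational function on $X$ has a pole along $C$ and is
regular on $X\setminus C$.
\end{itemize}
\label{key}
\end{proposition}

The idea is to differentiate the coefficients of a local equation $f$ of $C$.
The surface is defined over a countable field $k$, and the coordinates of
$\eta$ are algebraically independent over $k$. So there is a $k$--derivation
$\delta$ of $\cc$ which lowers the order of $f$ at $\eta$ by exactly one. The
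polar part of $\delta f/f$ does not depend on the choice of $f$. It is a
section of the normal bundle of $C$, and counting its zeros gives (a). Its
successive derivatives are polar parts of every order along $C$, and since
$H^1(X,\oo_X)$ has finite dimension this gives (b).

A more careful choice of $\delta$ replaces $2$ by $4/3$ in Theorem \ref{main}
and recovers a theorem of Hwang and Keum (\cite{HK}, Theorem 2). By a fibration
we mean a morphism with connected fibres onto a smooth curve.

\begin{corollary}
If $A$ is ample and $A^2>\frac43\,\epsilon(\eta,A)^2$, then $X$ has a fibration
whose fibre through a very general point is smooth and computes the Seshadri
constant of $A$ at that point.
\label{cor}
\end{corollary}

\noindent
This includes Corollary 3 of \cite{N}, where $A^2>3\,\epsilon(\eta,A)^2$, and
Theorem 4 of \cite{N}, where $A^2\geq2$ and $\epsilon(\eta,A)=1$.

Only the proof is claimed to be new. Nakamaye obtains a curve computing
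$\epsilon(\eta,A)$ from the theorem of Campana and Peternell \cite{CP}. He
shows that its self--intersection is zero using inequality (a), which Ein and
Lazarsfeld \cite{EL} proved by deforming pointed curves. He then puts the curve
in an algebraic family and uses ${\rm Pic}^0(X)$ to find a pencil. Since
$A^2\geq\epsilon(\eta,A)\,m(A)$, Theorem \ref{main} also follows, with the
constant $4/3$, from \cite{HK} or from the refinements in \cite{SS,KSS}. The
shortest earlier route we know is through Theorem B of Knutsen, Syzdek and
Szemberg \cite{KSS}. Its proof takes a Seshadri curve at each point, collects
these into a family using the Hilbert scheme, bounds their self--intersection
by deformation theory, and quotes the fact that a moving curve of
self--intersection zero is semi--ample.

We keep Nakamaye's plan of showing first that $C^2=0$ and then that $C$ is a
fibre, but we work with one point and one curve. The curve need not compute the
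Seshadri constant, and no family, Hilbert scheme or Picard variety appears.
Besides elementary facts about divisors on a surface, the proof of Theorem
\ref{main} uses only that $H^1(X,\oo_X)$ has finite dimension and that
derivations extend along algebraic field extensions in characteristic zero.

Several ingredients are borrowed. The section in the proof of (a) is an
algebraic form of the Kodaira--Spencer section of \cite{EL}, and the strict
inequality used for Corollary \ref{cor} is due to Xu (\cite{X}, Lemma 1).
Letting derivations of the ground field act on a variety is standard in
differential algebra; see \cite{B}. Realizing polar parts by a dimension count
in $H^1(X,\oo_X)$ is the classical way to construct functions on a compact
Riemann surface, and the same obstruction group is used to move divisors in
\cite{T}, \S\S2 and 4. The step we have not seen elsewhere is to iterate the
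derivation which proves (a) so that it also produces the morphism.

\section{Main Results}

We use the standard bound for local intersection numbers. If
$f,f'\in\oo_{X,\eta}$ have no common factor and vanish to orders $m,m'$ at
$\eta$, then
\begin{equation}
\dim_\cc\oo_{X,\eta}/(f,f')\geq mm',
\label{local}
\end{equation}
and the inequality is strict when their leading forms have a common linear
factor. Local rings and open sets are taken in the Zariski topology.

\medskip
\noindent
{\bf Proof of Theorem \ref{main}}
Let $X\ra B$ be a surjective morphism to a curve. Pull back a hyperplane
section of $B$ through the image of $\eta$. This gives a nef effective divisor
$G$, with a component $C$ through $\eta$ such that $G\cdot C=0$. Choose an
ample effective $\qq$--divisor $H$ with $H\cdot C=1$. For each $n\geq1$ the
divisor $H+nG$ is ample and has degree $1$ on $C$, so its class lies in $S(X)$.
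Its multiplicity at $\eta$ is at least $n$. Hence $m(X)=\infty$.

Conversely, assume $m(X)>2$. There are then $A\in S(X)$ and an effective
$\qq$--divisor $F\equiv A$ with $\mult_\eta(F)>2\geq2\,\epsilon(\eta,A)$. By
Definition \ref{def}, some curve $C$ of multiplicity $m\geq1$ at $\eta$
satisfies
\begin{equation}
F\cdot C<\frac m2\,\mult_\eta(F).
\label{small}
\end{equation}
Proposition \ref{key}(a) gives $C^2\geq0$. Suppose that $C^2>0$. Then
$C^2\geq\max\{1,m(m-1)\}\geq m^2/2$, which is the case $\Gamma=C$ of the
inequality
$$
\Gamma\cdot C\geq\frac m2\,\mult_\eta(\Gamma).
$$
For every other curve $\Gamma$ this inequality follows from (\ref{local}).
Summing it over the components of $F$, with their coefficients, contradicts
(\ref{small}). So $C^2=0$.

Let $g$ be the function given by Proposition \ref{key}(b). Its divisor is
$Z-nC$, where $n\geq1$ and $Z$ is effective and does not contain $C$. Since
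$Z\cdot C=nC^2=0$, the zeros of $g$ are disjoint from its poles. Thus $g$ is a
non--constant, hence surjective, morphism $X\ra\pp^1$.
\hfill$\Box$

\medskip
\noindent
{\bf Proof of Proposition \ref{key}}
We first specify $\eta$. The coefficients of a finite set of equations for $X$
generate a countable field $k\subset\cc$, and $X=X_0\times_k\cc$ for a surface
$X_0$ over $k$. The function field $K=k(X_0)$ is countable, and $\cc(X)$ is the
fraction field of $K\otimes_k\cc$. Fix a transcendence basis $x,y$ of $K$ over
$k$. It is also one of $\cc(X)$ over $\cc$, so $dx\wedge dy\neq0$. Let $\Sigma$
be the union of the zeros and poles of $dx\wedge dy$ and of all non--zero
elements of $K$. This is a countable union of curves, and $\eta$ may be any
point outside it.

Put $a=x(\eta)$ and $b=y(\eta)$. Then $u=x-a$ and $v=y-b$ generate the maximal
ideal $I$ of $\oo_{X,\eta}$. No non--zero element of $k[x,y]$ vanishes at
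$\eta$, so $a$ and $b$ are algebraically independent over $k$. Let $f$ be a
local equation of $C$ at $\eta$. It is a prime element of $\oo_{X,\eta}$, and
$$
f\equiv P(u,v)\pmod{I^{m+1}}
$$
for a non--zero form $P$ of degree $m$. As $m\geq1$, we can choose
$\alpha,\beta\in\cc$ so that the directional derivative
$Q=\alpha P_u+\beta P_v$ is not zero.

There is a $k$--derivation $\delta:\cc\ra\cc$ with $\delta a=-\alpha$ and
$\delta b=-\beta$. Indeed, complete $a,b$ to a transcendence basis of $\cc$
over $k$, prescribe $\delta$ on this basis, and extend it along the remaining
algebraic extension. Let $\delta$ act on $K\otimes_k\cc$ through the second
factor, and on $\cc(X)$ by the quotient rule. For each affine open set
${\rm Spec}\,R\subset X_0$ it preserves $R\otimes_k\cc$, and hence all
localizations of this ring. In other words, {\em if a rational function $w$ is
regular at a point of $X$, then so is $\delta w$.}

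We have $\delta u=\alpha$ and $\delta v=\beta$. The Leibniz rule gives
$\delta(I^{m+1})\subset I^m$, and differentiating the coefficients of $P$ also
contributes only terms in $I^m$. Therefore
\begin{equation}
\delta f\equiv Q(u,v)\pmod{I^m}.
\label{drop}
\end{equation}
So $\delta f$ has order exactly $m-1$ at $\eta$. In particular $f$ does not
divide $\delta f$.

Cover $X$ by finitely many affine open sets $U_i$ on which $C$ has an equation
$f_i$, with $\eta\in U_0$ and $f_0=f$. Put $h_i=\delta f_i/f_i$. This is a
section of $\oo_X(C)$ over $U_i$. Since $f_i/f_j$ is a unit on $U_i\cap U_j$,
\begin{equation}
h_i-h_j=\frac{\delta(f_i/f_j)}{f_i/f_j}\in\oo_X(U_i\cap U_j).
\label{glue}
\end{equation}

\smallskip
(a) By (\ref{glue}), the $h_i$ define a global section of $\oo_X(C)/\oo_X$,
which is a line bundle of degree $C^2$ on $C$. In the frame $1/f$ near $\eta$
this section is $\delta f|_C$, so it is not zero. Its zero scheme therefore has
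length $C^2$, and (\ref{local}) gives
\begin{equation}
C^2\geq\dim_\cc\oo_{X,\eta}/(f,\delta f)\geq m(m-1).
\label{degree}
\end{equation}

\smallskip
(b) If $n\geq1$ and $w\in\oo_{X,\eta}$ is not divisible by $f$, then neither is
the numerator of
$$
\delta\left(\frac w{f^n}\right)=\frac{f\,\delta w-nw\,\delta f}{f^{n+1}}.
$$
By induction, $\delta^nh_0$ has a pole of order exactly $n+1$ along $C$ for
each $n\geq0$. By (\ref{glue}), the differences $\delta^nh_i-\delta^nh_j$ are
regular on $U_i\cap U_j$, so for each $n$ they form a \v{C}ech cocycle with
values in $\oo_X$. Let $q=\dim H^1(X,\oo_X)$. The cocycles with $0\leq n\leq q$
are linearly dependent in cohomology. Thus there are $c_0,\ldots,c_q\in\cc$,
not all zero, and $r_i\in\oo_X(U_i)$, such that the rational function
$$
g=\sum_{n=0}^qc_n\,\delta^nh_i-r_i
$$
is independent of $i$. It is regular on each $U_i\setminus C$. It has a pole
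along $C$, because the functions $\delta^nh_0$ have poles there of distinct
orders.
\hfill$\Box$

\medskip
The proof of Theorem \ref{main} is now complete. For the corollary we use the
freedom left in the choice of $(\alpha,\beta)$.

\medskip
\noindent
{\bf Proof of Corollary \ref{cor}}
Keep the notation above. When $m\geq2$, we can arrange that $Q$ is non--zero
and shares a linear factor with $P$. If $P$ is a power of a linear form, any
non--zero $Q$ will do. Otherwise every $(\alpha,\beta)\neq(0,0)$ gives
$Q\neq0$. We then take $(\alpha,\beta)$ to be a non--trivial zero of $P$, and
Euler's formula gives $Q(\alpha,\beta)=mP(\alpha,\beta)=0$. By (\ref{drop}),
this choice makes the second inequality in (\ref{degree}) strict. Hence every
curve through $\eta$, of any multiplicity $m\geq1$, satisfies one of
\begin{equation}
C^2=0\ \mbox{ and }\ m=1,
\qquad\mbox{or}\qquad
C^2\geq m^2-m+1\geq\tfrac34m^2.
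\label{xu}
\end{equation}
Using $\frac34m^2$ in place of $\frac12m^2$ in the proof of Theorem \ref{main}
shows that $m(X)>4/3$ already forces a morphism onto a curve.

A fibration contracts exactly the curves orthogonal to its fibres, so it is
determined by their numerical class. Thus $X$ has at most countably many
fibrations. We add to $\Sigma$ the finitely many singular or non--reduced
fibres of each.

By hypothesis there are curves through $\eta$ with
$(A\cdot C/m)^2<\frac34A^2$, and $\epsilon(\eta,A)$ is the infimum of
$A\cdot C/m$ over these curves. As in \cite{SS,KSS}, we apply the Hodge index
inequality $A^2\,C^2\leq(A\cdot C)^2$. It shows that each of them has
$C^2<\frac34m^2$, so $C^2=0$ and $m=1$ by (\ref{xu}). The degrees $A\cdot C$
are positive rational numbers with bounded denominator, so one such $C$ attains
the infimum. The proof of Theorem \ref{main} gives a morphism $g:X\ra\pp^1$
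with $g^{-1}(\infty)=C$ as sets. Let $\pi$ be the fibration in its Stein
factorization. The fibre of $\pi$ through $\eta$ is smooth and supported on
$C$, so it equals $C$.

At any other point $\eta'\notin\Sigma$, the fibre of $\pi$ shows that
$\epsilon(\eta',A)\leq A\cdot C=\epsilon(\eta,A)$. So the hypothesis holds at
$\eta'$ too, and exchanging the two points gives equality. The fibre of $\pi$
through $\eta'$ therefore computes $\epsilon(\eta',A)$.
\hfill$\Box$

\medskip
We end with two standard examples which show the limits of Proposition
\ref{key}(b). The function we constructed has a pole of order at most $q+1$,
and in general all $q+1$ cocycles are needed.

\begin{example}
Let $X=B\times\pp^1$, with $B$ a smooth curve of genus $q$, and let $C$ be the
fibre over a very general point $t\in B$. A function regular on $X\setminus C$
comes from $B$. Since $t$ is not a Weierstrass point, a non--constant one has a
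pole of order at least $q+1$.
\end{example}

The condition $C^2=0$ cannot replace the assumption that $C$ contains a very
general point.

\begin{example}
Blow up nine very general points of a smooth plane cubic, and let $C$ be its
strict transform (see \cite{T}, \S2). Then $C^2=0$ and $\oo_C(C)$ is not
torsion, so $H^0(C,\oo_C(nC))=0$ for all $n\geq1$. Every rational function
regular outside $C$ is therefore constant.
\end{example}

\end{document}
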